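\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ph}{\widehat\theta}
\newcommand{\kh}{\widehat\kappa}

\title{Oracle Regret and the Price of Adaptation of Fully Bayesian Horseshoe-type Estimators Under Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the posterior mean of a normal mean vector under global-local priors whose local variances have a regularly varying tail of index $a\in(0,2)$ and whose global parameter has a fixed hyperprior. The default horseshoe is an example. For every dimension $n$ and every mean vector, we evaluate the quadratic risk of this estimator and that of the best equivariant estimator, chosen by an oracle who knows the absolute values of the means. The remainders are small enough to identify the leading term of the regret. Over vectors with at most $q\le n/8$ non-zero entries, the largest regret is
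\[
\frac{q\sqrt\Lambda\,\log\Lambda}{2\sqrt\pi}+O(q\sqrt\Lambda),\qquad \Lambda=\log(n/q).
\]

In the second half of the article we determine the maximum risk over the same vectors up to $O(q)$. It exceeds the minimax risk, which is of order $q\Lambda$, by
\[
q\log\min\{q^2,\ \Lambda\log\Lambda\}+O(q).
\]
Both formulas hold uniformly in $n$ and $q$, without any restriction on the size of the signals. Their leading terms are the same for all priors in the class.

\medskip
\noindent\emph{Keywords:} minimaxity, oracle inequality, regret, hierarchical Bayes, horseshoe, regular variation.
\end{abstract}

\section{Introduction}

Many high-dimensional problems involve a large number of effects, of which only a few are appreciable. One-group shrinkage priors describe such effects by a scale mixture of normals, in which a global parameter pulls all observations towards zero and heavy-tailed local parameters release the large ones. The best known example is the horseshoe of \citet{CPS}, where both kinds of parameters have half-Cauchy distributions.

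The frequentist theory of these priors was first developed with the global parameter $\tau$ tuned to the number $q$ of non-zero means. \citet{PKV} proved that the horseshoe estimator then attains the minimax rate. \citet{GC} treated local variances with tail index $a\in[1/2,1)$, and showed for $a=1/2$ that the maximum risk is asymptotic to the minimax risk $2q\log(n/q)$ of \citet{DJHS}. They left open the analysis of a hyperprior on $\tau$, and suggested an extension to general slowly varying tails. Adaptive contraction rates were later obtained by \citet{PSV} and \citet{PC}. \citet{Song} approached the minimax constant adaptively with very heavy tails, under a bound on the signals. \citet{BCV} located the marginal likelihood estimate of $\tau$ precisely in their work on multiple testing.

Two recent papers are closest to ours. \citet{Wak} considers orthogonal regression with unknown variance. He proves that the fully Bayesian horseshoe, among other procedures, attains the minimax constant when the proportion of signals is polynomially small and the standardized signals are $O(\sqrt n)$. He also finds the leading terms of the risk when every signal reaches the detection threshold. \citet{Han} goes beyond the first order for $0<a<2$, with $\tau$ fixed and tuned to $q$. He characterizes the choices that reproduce the second-order minimax expansion of \citet{J94}, and compares priors at their best values of $\tau$.

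Two questions remain. The first is how far the fully Bayesian estimator is from optimal \emph{at a given mean vector}, which may mix strong, weak and very small effects. The natural benchmark is the equivariant oracle of compound decision theory; see \citet{Rob}, \citet{GR}, \citet{JZ09} and \citet{LH}. The second is how much worst-case risk is lost by learning $\tau$ from the data. Neither the first nor the second term of the minimax expansion is fine enough to show this loss.

We answer both questions, for known variance. The oracle behaves like hard thresholding at an explicit level $t=t(\theta)$, and the posterior mean like hard thresholding at $(t^2+2\log t)^{1/2}$. This gives the regret with its exact constant. It also gives exact adaptive minimaxity over general sparse classes, a property known on $\ell_p$ balls for thresholding rules based on the false discovery rate \citep{ABDJ,JZ13}. We then compute both the maximum risk and the minimax risk over nearly black vectors up to a bounded error per signal, for all $q\le n/8$.

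Section 2 describes the priors and the oracle. Section 3 contains the results at a given mean vector, and Section 4 those on the maximum risk. Section 5 gives some concluding remarks. The proofs are in the Appendix.

\subsection*{Notations and Definition}
The letters $c,C$ denote positive constants that depend only on the prior and may change from line to line. We write $A\lesssim B$ for $A\le CB$, $A=O(B)$ for $|A|\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. These relations are uniform in $n$, $q$ and $\theta$. We write $A_n\sim B_n$ if $A_n/B_n\to1$. The $N(0,v)$ density is $\phi_v$, with $\phi=\phi_1$, and $\Phi$ is the standard normal distribution function.

\begin{definition}
A set $\Theta\subset\mathbb R^n$ is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. It is \emph{solid} if $\theta\in\Theta$ and $|\theta_i'|\le|\theta_i|$ for all $i$ imply $\theta'\in\Theta$.
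\end{definition}

\section{The Normal Means Problem and a Class of Fully Bayesian One-Group Priors}

We observe $X_i=\theta_i+\epsilon_i$, $i=1,\dots,n$, with independent standard normal errors. For an estimator $\delta$ and a set $\Theta$, put
\[
R(\delta,\theta)=E_\theta\|\delta(X)-\theta\|^2,\qquad R_n(\Theta)=\inf_\delta\sup_{\theta\in\Theta}R(\delta,\theta).
\]
The set of vectors with at most $q$ non-zero entries is $l_0[q]$. We reserve $\theta$ for the true vector and write $\vartheta$ for the parameter in the Bayesian model. The prior is
\[
\vartheta_i\mid\lambda_i,\tau\sim N(0,\lambda_i^2\tau^2),\qquad
\lambda_i^2\sim\pi(s)=Ks^{-a-1}L(s),\qquad \tau\sim h,
\]
with the usual independence assumptions. The following conditions are in force throughout.

\begin{assumption}\label{ass}\quad
\begin{enumerate}
\item $0<a<2$, and $L$ is positive, measurable and slowly varying at infinity.
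\item $h(\tau)=\tau^{b-1}h_0(\tau)$, where $b>0$, $h_0$ is non-increasing and $0<h_0(0+)<\infty$.
\item Either $h$ has bounded support, or $\liminf_{s\downarrow0}P(\lambda_1\le2s)/P(\lambda_1\le s)>1$.
\end{enumerate}
\end{assumption}

The first condition covers the class in the minimaxity theorem of \citet{GC}. It does not require $L$ to be bounded or convergent, so it also covers the horseshoe+ of \citet{BDPW}. The second holds with $b=1$ for the half-Cauchy, half-normal, exponential and uniform$(0,1)$ hyperpriors. The third holds with any hyperprior for the three parameter beta normal, generalized double Pareto, inverse-gamma and horseshoe+ priors. The default horseshoe has $a=1/2$ and $b=1$.

With $\kappa_i=1/(1+\lambda_i^2\tau^2)$ and $\kh_i=E(\kappa_i\mid X)$, the posterior mean is $\ph_i=(1-\kh_i)X_i$. It uses no information about the sparsity.

An estimator is \emph{equivariant} if $\delta(gx)=g\delta(x)$ for every signed permutation $g$. The \emph{oracle risk} is
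\[
R^*(\theta)=\inf\{R(\delta,\theta):\delta\text{ equivariant}\}.
\]
The minimizing rule may depend on $\theta$. Since $\ph$ is equivariant, $R^*(\theta)\le R(\ph,\theta)$. Averaging an arbitrary estimator over the signed permutations and using convexity shows that
\begin{equation}\label{orbit}
R^*(\theta)\le R_n(\Theta)\quad\text{whenever }\Theta\text{ is symmetric and }\theta\in\Theta.
\end{equation}

\begin{definition}
For $1\le k\le n$ let $t_k^2=4+2\log(n/k)$. The \emph{effective sparsity} $k=k(\theta)$ is the smallest integer $k\ge1$ with $\sum_i\min(\theta_i^2,t_k^2)\le kt_k^2$. We put $t=t_{k(\theta)}$ and
\[
\zeta^2=t^2+2\log t,\qquad I(\theta)=\sum_{i=1}^n\min(\theta_i^2,t^2),\qquad J_y(\theta)=\sum_{i=1}^n\theta_i^2\,\Phi(y-|\theta_i|).
\]
\end{definition}

Note that $t\ge2$, and that $k(\theta)\le q$ on $l_0[q]$. If $k\ge2$, the defining inequality fails at $k-1$, and $\min(\theta_i^2,t_k^2)\ge(t_k/t_{k-1})^2\min(\theta_i^2,t_{k-1}^2)$. Hence in all cases
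\begin{equation}\label{Ik}
(k-1)t^2\le I(\theta)\le kt^2.
\end{equation}
The quantity $J_y$ is essentially the loss from signals missed by hard thresholding at $y$. It satisfies $J_y\lesssim I$ for $t\le y\le t+1$.

\section{Risk at Every Mean Vector and Regret Against the Oracle}

Theorem \ref{T1} evaluates the oracle risk and the risk of the posterior mean. Theorem \ref{T2} gives their difference, and Theorem \ref{T3} records the consequence for first-order minimaxity.

\begin{thm}\label{T1}
There is a constant $C$ such that, for every $n\ge1$ and every $\theta\in\mathbb R^n$,
\begin{gather}
|R^*(\theta)-J_t(\theta)|\le C\,I(\theta)/t,\label{or}\\
-C\,I(\theta)/t\le R(\ph,\theta)-J_\zeta(\theta)\le b+C\,I(\theta)/t.\label{pm}
\end{gather}
\end{thm}
\begin{proof} See Appendix. \end{proof}

The main terms are at most of order $kt^2$, and the remainder $I/t$ is at most $kt$. The theorem needs no sparsity assumption, although it determines constants only when $t$ is large. Taking $\theta=0$ shows that the default horseshoe has total risk at most $1$ at the origin, in every dimension.

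\begin{thm}\label{T2}
For every $n\ge1$ and every $\theta\in\mathbb R^n$,
\begin{equation}\label{reg}
R(\ph,\theta)-R^*(\theta)=\frac{\log t}{t}\sum_{i=1}^n\theta_i^2\,\phi(t-|\theta_i|)+O\Big(1+\frac{I(\theta)}t\Big).
\end{equation}
For $1\le q\le n/8$ and $\Lambda=\log(n/q)$,
\begin{equation}\label{maxreg}
\sup_{\theta\in l_0[q]}\{R(\ph,\theta)-R^*(\theta)\}=\frac{q\sqrt\Lambda\,\log\Lambda}{2\sqrt\pi}+O(q\sqrt\Lambda).
\end{equation}
\end{thm}
\begin{proof} See Appendix. \end{proof}

Thus $R(\ph,\theta)\sim R^*(\theta)$ along any sequence for which $t\to\infty$, $I\to\infty$ and $R^*\gtrsim I$. The leading term of the regret comes from signals near $t$. About $k/t$ pure noise observations exceed the oracle's threshold, while only about $k/t^2$ exceed $\zeta$. The posterior mean is therefore slightly too conservative, and no choice of $a$, $L$ or $h$ within Assumption \ref{ass} removes the effect.

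\begin{thm}\label{T3}
Let $\Theta_n\subset\mathbb R^n$ be symmetric and solid, with $\sup_{\Theta_n}\sum_i\min(\theta_i^2,1)=o(n)$ and $\sup_{\Theta_n}\|\theta\|\to\infty$. Then
\[
\sup_{\theta\in\Theta_n}R(\ph,\theta)\sim R_n(\Theta_n)\sim\sup_{\theta\in\Theta_n}I(\theta).
\]
\end{thm}
\begin{proof} See Appendix. \end{proof}

\begin{remark}
The theorem applies to $l_0[q_n]$ whenever $1\le q_n=o(n)$, which gives the conclusion of \citet{GC} without knowledge of $q_n$. It also applies to strong and weak $\ell_p$ balls, $0<p<2$, whose radius $r_n$ satisfies $r_n\to\infty$ and $r_n^p=o(n)$.
\end{remark}

\section{Maximum Risk Over Nearly Black Vectors and the Price of Adaptation}

The remainder in Theorem \ref{T1} is of order $\sqrt\Lambda$ per signal. For the maximum risk it can be reduced to a constant. Define
\[
\rho(y)=\sup_{\mu\ge0}\mu^2\,\Phi(y-\mu).
\]

\begin{thm}\label{T4}
Let $1\le q\le n/8$, $\Lambda=\log(n/q)$ and $\zeta_q^2=t_q^2+2\log t_q$. Then
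\begin{align}
R_n(l_0[q])&=q\,\rho(\zeta_q)+O(q),\label{mm}\\
\sup_{\theta\in l_0[q]}R(\ph,\theta)&=R_n(l_0[q])+q\log\min\{q^2,\ \Lambda\log\Lambda\}+O(q).\label{price}
\end{align}
\end{thm}
\begin{proof} See Appendix. \end{proof}

Since $\rho(y)=y^2-(2+o(1))y\sqrt{2\log y}$, formula \eqref{mm} agrees with the second-order expansion of \citet{J94}. The excess in \eqref{price} is far smaller than that second-order term, which is of order $q\sqrt{\Lambda\log\Lambda}$. It is $O(1)$ for bounded $q$, and $2q\log q+O(q)$ for $q^2\le\Lambda\log\Lambda$. For larger $q$ it is asymptotic to $q\log\log(n/q)$ as $n/q\to\infty$.

\begin{remark}
\citet{Han} finds that the best fixed $\tau$ has squared transition threshold $2\Lambda+\log\Lambda-\log\pi+o(1)$, which is $\zeta_q^2+O(1)$. The proof of Theorem \ref{T4} explains why a hyperprior misses this value. The least favourable signals lie about $\sqrt{\log\Lambda}$ below the threshold, so only a fraction of order $(\Lambda\log\Lambda)^{-1/2}$ of them exceed it. The posterior of $\tau$ responds to these exceedances alone, and the hyperprior acts as a bounded number of additional ones. The two sources give the two entries of the minimum in \eqref{price}.
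\end{remark}

\section{Discussion}

For a broad class of one-group priors with a hyperprior on the global parameter, we have found the leading term of the regret at each mean vector and the excess over the minimax risk. The prior affects only the remainders. Both leading terms exceed their remainders by an iterated logarithm, so they describe the asymptotic behaviour and should not be read as numerical approximations at moderate $n$.

We have not treated unknown variance, other losses, or $a\ge2$. The restriction $a<2$ is essential to the chi-square bound in Lemma \ref{L3}. We have also not identified the coefficient of the $O(q)$ term in \eqref{price}. Finally, \eqref{maxreg} and \eqref{price} concern these Bayes estimators. They are not lower bounds for all adaptive procedures, and it would be interesting to know whether a hyperprior depending on $n$ can reduce them.

\appendix
\section{Appendix}

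Given $\tau$, write $V=\tau^2\lambda_1^2$, $\kappa=1/(1+V)$ and $m_\tau(x)=E\phi_{1+V}(x)$. The marginal likelihood is $\mathcal L(\tau)=\prod_im_\tau(X_i)$. Let $W(s)=P(\lambda_1^2>s)$ and $w_\tau(x)=W(x^2/\tau^2)=P(V>x^2)$. By Karamata's theorem and Potter's bounds \citep[Section 1.5]{BGT}, there is $s_0\ge1$ such that $s\pi(s)\asymp W(s)$ for $s\ge s_0$, and for each fixed $\varepsilon>0$,
\begin{equation}\label{pot}
M^{-a-\varepsilon}\lesssim W(Ms)/W(s)\lesssim M^{-a+\varepsilon}\qquad(s\ge1,\ M\ge1).
\end{equation}
As $W\le1$, the lower bound extends to all $s>0$. We mostly use \eqref{pot} with the exponents $-2$ and $-a/2$.

If $\delta$ is equivariant, then $\delta_i$ is odd in $x_i$. Conditioning on $|X_i|$ and on the other coordinates gives
\begin{equation}\label{odd}
E_\theta\delta_i=E_\theta[\delta_i\tanh(\theta_iX_i)].
\end{equation}
In particular $\theta_iE_\theta\ph_i\ge0$. Since $R(\delta,g\theta)=R(\delta,\theta)$, we may assume $\theta_i\ge0$ for all $i$ when convenient.

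The first lemma bounds the risk without any separate analysis of the zero means. It combines the identity of \citet{Stein} with a change of scale in $\tau$. Related integrations by parts over a global scale appear in \citet{FSW} and \citet{PS}.

\begin{lem}\label{L1}
Let $D_i=E[(1-\kappa_i)(\kappa_iX_i^2-1)\mid X]$. Then $\sum_iD_i\ge-b$ and $E_\theta D_i=E_\theta[\ph_i(\theta_i-\ph_i)]$. Consequently,
\[
R(\ph,\theta)\le b+\sum_i\theta_i(\theta_i-E_\theta\ph_i).
\]
\end{lem}
\begin{proof}
Differentiation gives $\tau\partial_\tau\log m_\tau(x)=E[(1-\kappa)(\kappa x^2-1)\mid x,\tau]$, which is at most $1+x^2$ in absolute value. For $z>1$, the monotonicity of $h_0$ gives
\[
\int\mathcal L(z\tau)h(\tau)\,d\tau=z^{-b}\int\mathcal L(\tau)\tau^{b-1}h_0(\tau/z)\,d\tau\ge z^{-b}\int\mathcal L(\tau)h(\tau)\,d\tau.
\]
Taking right derivatives at $z=1$, by dominated convergence, yields $\sum_iD_i\ge-b$.

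Given $X$ and $\kappa_i$, the law of $\vartheta_i$ is $N((1-\kappa_i)X_i,1-\kappa_i)$. Hence
\[
D_i=E[\vartheta_i(X_i-\vartheta_i)\mid X]=X_i\ph_i-\ph_i^2-\operatorname{Var}(\vartheta_i\mid X).
\]
Moreover $\partial\ph_i/\partial X_i=\operatorname{Var}(\vartheta_i\mid X)\le1+X_i^2$, so Stein's identity gives $E_\theta[\epsilon_i\ph_i]=E_\theta\operatorname{Var}(\vartheta_i\mid X)$. This proves the formula for $E_\theta D_i$. The last claim follows from $(\ph_i-\theta_i)^2=\theta_i(\theta_i-\ph_i)-\ph_i(\theta_i-\ph_i)$.
\end{proof}

The next lemma sharpens the shrinkage bound of \citet{GC} for large observations.

\begin{lem}\label{L2}
Let $|x|\ge1$ and let $\tau$ be in the support of $h$.
\begin{enumerate}
\item[(a)] If $\tau\le|x|$, then
\[
E[(1+x^2\kappa)\phi_{1+V}(x);\,V>x^{-4}]\lesssim w_\tau(x)/|x|\lesssim E[\phi_{1+V}(x);\,V>x^2].
\]
\item[(b)] $E(\kappa\mid x,\tau)\lesssim x^{-2}+|x|e^{-x^2/2}/w_\tau(x)$.
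\item[(c)] $D_i\le C$, and $D_i\le X_i^{-2}+C|\ph_i|/|X_i|$ when $|X_i|\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
For the second inequality in (a), restrict to $s_0x^2<V\le2s_0x^2$. For the first, note that
\begin{equation}\label{ker}
(1+x^2\kappa)\phi_{1+V}(x)\lesssim|x|^{-1}e^{-x^2\kappa/4}.
\end{equation}
Split into $V>x^2$, the dyadic parts of $1<V\le x^2$, and $x^{-4}<V\le1$. Since $P(V>x^2/M)\lesssim M^2w_\tau(x)$ by \eqref{pot},
\[
E[e^{-x^2\kappa/4};\,V>x^{-4}]\lesssim w_\tau(x)\Big(1+\sum_{j\ge0}4^je^{-2^j/8}+x^{12}e^{-x^2/8}\Big)\lesssim w_\tau(x).
\]
This proves (a). For $\tau\le|x|$ it follows that
\begin{equation}\label{slab}
x^2E(\kappa1\{V>x^{-4}\}\mid x,\tau)\lesssim P(V>x^2\mid x,\tau)\le2E(1-\kappa\mid x,\tau).
\end{equation}

Now let $\tau>|x|$ and $s=|x|/\tau$. The third part of Assumption \ref{ass} and the positivity of $\pi$ give $P(\lambda_1\le s)\lesssim P(s<\lambda_1\le2s)$. By \eqref{ker},
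\[
E[x^2\kappa\,\phi_{1+V}(x);\,V\le x^2]\lesssim|x|^{-1}P(x^2<V\le4x^2)\lesssim E[\phi_{1+V}(x);\,V>x^2].
\]
As $x^2\kappa\le1$ on $V>x^2$, \eqref{slab} holds in this case even without the indicator. This gives (b) for $\tau>|x|$. For $\tau\le|x|$, (b) follows from \eqref{slab}, from $m_\tau(x)\gtrsim w_\tau(x)/|x|$, and from $\phi_{1+V}(x)\lesssim\phi(x)$ on $V\le x^{-4}$.

Finally, $x^2\kappa(1-\kappa)\le x^{-2}$ on $V\le x^{-4}$. Averaging \eqref{slab} over the posterior of $\tau$ gives (c) for $|X_i|\ge1$. For $|X_i|<1$ we have $D_i\le0$.
\end{proof}

Put $\omega_u=ue^{-u^2/2}$ and $N(u)=\sum_iP_\theta(|X_i|>u)$. The following lemma says that exceedances of $u$ keep $\tau$ from being too small.

\begin{lem}\label{L3}
There are constants $C_0,C_1$ with the following property. For $u$ large, define $\tau_u$ by $w_{\tau_u}(u)=C_0\omega_u$. Then for all $\theta$, all $i$ and $0<s\le1$,
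\[
E_\theta[\Pi(\tau\le s\tau_u\mid X)\mid X_i]\lesssim s^b\exp\{C_1n\omega_u-N(u)/4\}.
\]
\end{lem}
\begin{proof}
By Lemma \ref{L2}(a), we can fix $C_0$ so that $m_{\tau'}(u)\ge4\phi(u)$ for $\tau_u\le\tau'\le1$. By \eqref{pot}, $\tau_u\le e^{-u^2/9}$ for large $u$. Let $A$ be a large constant, and take $u$ so large that $2A\tau_u\le1$ and $h_0(2A\tau_u)\ge h_0(0+)/2$. Fix $\tau\le\tau_u$ and $\tau'\in[A\tau_u,2A\tau_u]$, and put $\psi=m_\tau/m_{\tau'}$.

\medskip
\noindent\emph{Step 1: the shape of $\psi$.} With $y=x^2/2$, let $F_\tau(y)=m_\tau(x)/\phi(x)$. Then
\[
F_\tau'(y)=Ef(V),\qquad f(v)=v(1+v)^{-3/2}e^{yv/(1+v)}.
\]
Put $v_0=s_0\tau'^2$ and $e_0=e^{yv_0/(1+v_0)}$. On $[v_0,\infty)$, the density of $V$ under $\tau$ is at most $CA^{-a}$ times its density under $\tau'$, by \eqref{pot}. The part $V<v_0$ contributes at most $e_0\tau'^2E\min(\lambda_1^2/A^2,s_0)$ to $F_\tau'$. On the other hand, $F'_{\tau'}\gtrsim e_0\tau'^2$, as is seen by restricting to $v_0\le V\le2v_0$. We can therefore fix $A$ so that $F_\tau'\le F_{\tau'}'/4$ for all $y\ge0$.

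It follows that $d\psi/dy\le(1/4-\psi)F'_{\tau'}/F_{\tau'}$. Hence $\widetilde\psi=\max(\psi,3/4)$ is non-increasing in $|x|$. Integrating the bound on $F'_\tau$ and using $F_\tau(0)\le1$ gives $\psi\le1/4+1/F_{\tau'}$. Since $F_{\tau'}$ is increasing and $F_{\tau'}(0)\ge c$, we have $\psi\le C$ everywhere and $\psi\le1/2$ for $|x|\ge u$.

\medskip
\noindent\emph{Step 2: a chi-square bound.} We claim that
\begin{equation}\label{chi}
\int(m_\sigma-\phi)^2/m_\sigma\lesssim\omega_u\qquad(\sigma\le2A\tau_u).
\end{equation}
With $V=\sigma^2\lambda_1^2$, write $m_\sigma-\phi=B_1+B_2-p\phi$, where
\[
B_1=E[\phi_{1+V}-\phi;\,V\le\tfrac12],\qquad B_2=E[\phi_{1+V};\,V>\tfrac12],\qquad p=P(V>\tfrac12).
\]
Note that $m_\sigma\gtrsim\phi$. For $v\le1/2$ we have $\int(\phi_{1+v}-\phi)^2/\phi=(1-v^2)^{-1/2}-1\le v^2$. By Minkowski's inequality, $\int B_1^2/\phi\le\{E\min(V,1)\}^2$. Also $p\le2E\min(V,1)$.

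Because $a<2$, we can choose $\gamma$ with $a/2<\gamma<\min(a,1)$. Then $\{E\min(V,1)\}^2\lesssim\tau_u^{4\gamma}$. This is $O(\omega_u)$, since $\omega_u\gtrsim(\tau_u/u)^{2a+2\varepsilon}$ by \eqref{pot} and $\tau_u\le e^{-u^2/9}$. We have thus dealt with $B_1$, with $p\phi$, and with $B_2$ on $|x|\le2$, where $B_2\le p$.

For $|x|>2$, Lemma \ref{L2}(a) gives $B_2(x)\lesssim w_\sigma(x)/|x|$. By \eqref{pot}, $w_\sigma(x)\lesssim\omega_u(u/|x|)^4$ for $|x|\le u$, and $w_\sigma(x)\lesssim\omega_u(u/|x|)^a$ for $|x|>u$. Therefore
\[
\int_{2<|x|\le u}\frac{B_2^2}{\phi}\lesssim\omega_u^2u^{-3}e^{u^2/2}\lesssim\omega_u,\qquad
\int_{|x|>u}\frac{B_2^2}{m_\sigma}\le\int_{|x|>u}B_2\lesssim\omega_u.
\]
This proves \eqref{chi}.

\medskip
\noindent\emph{Step 3: a first moment bound.} By \eqref{chi} and $\psi\le C$, we have $\int(m_\tau-m_{\tau'})^2/m_{\tau'}\lesssim\omega_u$. Hence $\int(1-\psi)^2\phi\lesssim\omega_u$, and by the Cauchy--Schwarz inequality,
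\[
\int\psi\phi-1=\int\frac{(\phi-m_{\tau'})(m_\tau-m_{\tau'})}{m_{\tau'}}\lesssim\omega_u.
\]
Since $\widetilde\psi\le\psi+16(1-\psi)^2$, we get $\int\widetilde\psi\phi\le1+C_1\omega_u$. Now $|X_j|$ is stochastically larger than $|\epsilon_j|$, and $\psi\le\widetilde\psi-\frac14 1\{|x|>u\}$. Thus
\[
E_\theta\psi(X_j)\le1+C_1\omega_u-\tfrac14P_\theta(|X_j|>u).
\]
Multiplying over $j\ne i$, and using $\psi(X_i)\le C$,
\begin{equation}\label{fm}
E_\theta[\mathcal L(\tau)/\mathcal L(\tau')\mid X_i]\lesssim\exp\{C_1n\omega_u-N(u)/4\}.
\end{equation}
Let $H\gtrsim\tau_u^b$ be the prior mass of $[A\tau_u,2A\tau_u]$. Restricting the normalizing constant to this interval and applying Jensen's inequality,
\[
\Pi(\tau\le s\tau_u\mid X)\le H^{-2}\int_0^{s\tau_u}\!\int_{A\tau_u}^{2A\tau_u}\frac{\mathcal L(\tau)}{\mathcal L(\tau')}h(\tau')h(\tau)\,d\tau'\,d\tau.
\]
The prior mass of $(0,s\tau_u]$ is $O(s^b\tau_u^b)$, so the lemma follows from \eqref{fm}.
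\end{proof}

\begin{lem}\label{L4}
There are constants $C_*$ and $u_*\ge2$ such that, if $u\ge u_*$ and
\begin{equation}\label{cond}
C_*n\omega_u\le1+N(u),
\end{equation}
then $\theta_i(\theta_i-E_\theta\ph_i)\le\theta_i^2\Phi(u-|\theta_i|)+C$ for every $i$.
\end{lem}
\begin{proof}
First suppose that $u$ is large and $4C_1n\omega_u\le1+N(u)$. Let $x\ge u$ and $s=e^{-u(x-u)/16}$. For $\tau\ge s\tau_u$ we have $w_\tau(x)\gtrsim(su/x)^4\omega_u$ by \eqref{pot}. Lemma \ref{L2}(b) then gives
\[
E(\kappa\mid x,\tau)\lesssim x^{-2}+(x/u)^5s^{-4}e^{-(x^2-u^2)/2}\lesssim x^{-2}+e^{-u(x-u)/4}.
\]
By Lemma \ref{L3}, the values $\tau<s\tau_u$ contribute $O(s^b)$. Hence
\[
E_\theta(\kh_i\mid X_i=x)\lesssim x^{-2}+e^{-cu(x-u)}\qquad(x\ge u).
\]
Write $\mu=\theta_i\ge0$ and $z=u-\mu$. Since $\theta_i-E_\theta\ph_i=E_\theta(X_i\kh_i)$,
\[
\mu(\mu-E_\theta\ph_i)\le\mu E[X_i^+;\,X_i\le u]+C\mu E[X_i^{-1};\,X_i>u]+C\mu u\int_0^\infty e^{-cuy/2}\phi(z+y)\,dy.
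\]
The first term is at most $\mu^2\Phi(z)+\mu EX_i^-\le\mu^2\Phi(z)+C$. The second is bounded, as is seen by splitting at $X_i=\mu/2$.

If $|z|>\sqrt u$, splitting at $y=|z|/2$ bounds the third term by $C(u+|z|)u(e^{-z^2/8}+e^{-cu|z|/4})\le C$. If $|z|\le\sqrt u$, then $\phi(z+y)\le\phi(z)e^{y\sqrt u}$, and the third term is at most
\[
Cu\phi(z)\le\mu^2\{\Phi(z+C_2/u)-\Phi(z)\}
\]
for a suitable constant $C_2$ and all large $u$. In both cases,
\[
\mu(\mu-E_\theta\ph_i)\le\mu^2\Phi(u+C_2/u-\mu)+C.
\]

To remove the shift, let $u$ satisfy \eqref{cond} and let $u'$ be the larger root of $u'+C_2/u'=u$. For large $u$ we have $\omega_{u'}\le e^{C_2+1}\omega_u$ and $N(u')\ge N(u)$. With $C_*=4C_1e^{C_2+1}$, the preceding argument applies at $u'$ and gives the claim.
\end{proof}

Condition \eqref{cond} may fail at a given level. The next lemma shows that this costs little, because few signals can then lie near that level. Let $g(p)=p\sqrt{\log(e/p)}$, which is concave and increasing on $[0,1]$, with $g(0)=0$.

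\begin{lem}\label{L5}
Let $u_0\ge u_*$, $\nu=C_*n\omega_{u_0}$, $T\subset\{1,\dots,n\}$ and $m\ge\max(|T|,\nu)$. Then
\[
R(\ph,\theta)\le b+\sum_{i\notin T}\theta_i^2+\sum_{i\in T}\theta_i^2\Phi(u_0-|\theta_i|)+C|T|+Cu_0\,m\,g(\nu/m)1\{\nu>1\}.
\]
\end{lem}
\begin{proof}
Let $u$ be the smallest number in $[u_0,\infty)$ that satisfies \eqref{cond}. Use Lemma \ref{L1}, with $\theta_iE_\theta\ph_i\ge0$ for $i\notin T$ and Lemma \ref{L4} for $i\in T$. This gives the inequality with $u$ in place of $u_0$ and without the last term. If $\nu\le1$, then $u=u_0$ and we are done.

Otherwise, for $u_0\le y<u$ we have $N(y)\le\nu\eta(y)$, where $\eta(y)=\omega_y/\omega_{u_0}\le1$. For $\mu\ge0$ we have $\mu^2\phi(y-\mu)\lesssim y^2g(\Phi(\mu-y))$. This follows from the Mills ratio bound if $\mu\le y$, and from $\Phi(\mu-y)\ge1/2$ otherwise. By concavity,
\[
\sum_{i\in T}\theta_i^2\phi(y-|\theta_i|)\lesssim y^2m\,g(\nu\eta(y)/m)\lesssim y^2m\,g(\nu/m)\sqrt{\eta(y)}.
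\]
Integrate over $[u_0,u]$ and use $\int_{u_0}^\infty y^2\sqrt{\eta(y)}\,dy\lesssim u_0$.
\end{proof}

We now turn to lower bounds. Let $t=t_k$, so that $n=ke^{t^2/2-2}$, and suppose that $I=\sum_i\min(\theta_i^2,t^2)\le kt^2$. Divide the indices into
\[
T_0=\{i:|\theta_i|\le1/t\},\qquad T_1=\{i:1/t<|\theta_i|\le2t/3\},\qquad T_2=\{i:|\theta_i|>2t/3\}.
\]
Then
\begin{equation}\label{count}
|T_1\cup T_2|\le t^2I,\qquad\sum_{i\in T_1}|\theta_i|\le tI,\qquad|T_2|\le3I/t^2.
\end{equation}
The following lemma hides a signal among the coordinates in $T_0$, as in single-spike minimax bounds \citep{Zhang}. It transfers risk by a change of measure, in the manner of \citet{BL}.

\begin{lem}\label{L6}
In this setting let $t$ be large and $\theta_i\ge0$ for all $i$. Let $\delta$ be equivariant with $R(\delta,\theta)<\infty$, and put $S=\sum_{j\in T_0}E_\theta\delta_j^2$. Then
\begin{equation}\label{tiny}
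\sum_{j\in T_0}|\theta_jE_\theta\delta_j|\le S/4+2I/t^2.
\end{equation}
For $i\notin T_0$ and $t\le y\le t+1$, put $p_i=P_\theta(|X_i|\le t)$ and
\[
v_i(y)=\begin{cases}k^{-1}e^{-t^2/18},&i\in T_1,\\ (kt)^{-1}\exp\{(y^2-t^2)/2-(\theta_i-y)^2\},&i\in T_2.\end{cases}
\]
There is an event $H_i$, independent of $X_i$, such that with $G_i=H_i\cap\{|X_i|\le y\}$,
\begin{equation}\label{HG}
P_\theta(H_i^c)\lesssim v_i(t)/p_i^2,\qquad E_\theta[|\delta_i|;\,G_i]\lesssim\{Sv_i(y)/p_i\}^{1/2}.
\end{equation}
Consequently,
\begin{equation}\label{one}
E_\theta(\delta_i-\theta_i)^2\ge\theta_i^2P_\theta(|X_i|\le y)\Big(1-\frac{Cv_i(t)}{p_i^2}\Big)-C\theta_i\Big\{\frac{Sv_i(y)}{p_i}\Big\}^{1/2}.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{odd}, $|\theta_jE_\theta\delta_j|\le\theta_j^2(2E_\theta\delta_j^2)^{1/2}\le E_\theta\delta_j^2/4+2\theta_j^4$ for $j\in T_0$. This gives \eqref{tiny}.

Write $\mu=\theta_i$ and $m=|T_0|$. By \eqref{count}, $m\ge n-kt^4\ge n/2$. For $j\in T_0$ and $|x|\le t+1$ we have $\phi(x-\theta_j)\asymp\phi(x)$. Also
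\begin{equation}\label{v}
\frac1n\int_{-y}^y\frac{\phi(x-\mu)^2}{\phi(x)}\,dx\le\frac{e^{\mu^2}\Phi(y-2\mu)}n\lesssim v_i(y),
\end{equation}
where for $i\in T_2$ we used $2\mu-y\ge t/4$ and the Mills ratio bound. The variable
\[
A_i=\frac1m\sum_{j\in T_0}\frac{\phi(X_j-\mu)}{\phi(X_j-\theta_j)}1\{|X_j|\le t\}
\]
is independent of $X_i$. It has mean $p_i$ and, by \eqref{v}, variance $O(v_i(t))$. Take $H_i=\{A_i\ge p_i/2\}$. Chebyshev's inequality gives the first part of \eqref{HG}.

Let $Q$ be the average, over $j\in T_0$, of the laws of $X$ obtained by exchanging $\theta_i$ and $\theta_j$. By equivariance, $E_Q\delta_i^2=S/m$. On $G_i$,
\[
\frac{dQ}{dP_\theta}=\frac1m\sum_{j\in T_0}\frac{\phi(X_i-\theta_j)\,\phi(X_j-\mu)}{\phi(X_i-\mu)\,\phi(X_j-\theta_j)}\gtrsim p_i\frac{\phi(X_i)}{\phi(X_i-\mu)}.
\]
The Cauchy--Schwarz inequality and \eqref{v} give
\[
E_\theta[|\delta_i|;\,G_i]^2\le E_Q\delta_i^2\cdot E_\theta\big[(dQ/dP_\theta)^{-1};\,G_i\big]\lesssim Sv_i(y)/p_i.
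\]
Finally, \eqref{one} follows from $(\delta_i-\mu)^2\ge(\mu^2-2\mu|\delta_i|)1_{G_i}$.
\end{proof}

\paragraph{Proof of Theorem \ref{T1}}
\begin{proof}
Let $k=k(\theta)$ and assume $\theta_i\ge0$ for all $i$.

\medskip
\noindent\emph{Upper bound for the oracle.} Hard thresholding at $y$ is equivariant and has risk
\begin{equation}\label{hard}
\sum_i\theta_i^2P_\theta(|X_i|\le y)+\sum_iE_\theta[\epsilon_i^2;\,|X_i|>y].
\end{equation}
For $y=t$ the first sum is at most $J_t$. In the second, $T_0$, $T_1$ and $T_2$ contribute $O(nte^{-t^2/2})$, $O(kt^5e^{-t^2/18})$ and $O(k)$, which total $O(kt)$. If $I>t^2/4$, then $kt\lesssim I/t$ by \eqref{Ik}. Otherwise every $\theta_i$ is at most $t/2$, and the zero estimator has risk $I\le J_t+Ie^{-t^2/8}$.

\medskip
\noindent\emph{Upper bound for the posterior mean.} Take $u_0^2=\zeta^2+C_3$. For a large constant $C_3$ we have $u_0\ge u_*$ and $\nu=C_*n\omega_{u_0}\le k$. Apply Lemma \ref{L5} with $T=T_2$ and $m=3k$. Its last term is $O(kt1\{k>1\})=O(I/t)$ by \eqref{Ik}. Since $u_0-\zeta\lesssim1/t$, replacing $u_0$ by $\zeta$ in the sum over $T_2$ costs $O(t|T_2|)=O(I/t)$. Inserting the factors $\Phi(\zeta-\theta_i)$ in the sum over $i\notin T_2$ costs at most $Ie^{-t^2/18}$.

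\medskip
\noindent\emph{Lower bounds.} These are trivial for bounded $t$, since $J_t\le J_\zeta\lesssim I$. Let $t$ be large, $y\in\{t,\zeta\}$, and let $\delta$ be as in Lemma \ref{L6}. For $i\in T_2$ put $z=(\theta_i-t)_+$. Then $p_i\gtrsim(1+z)^{-1}e^{-z^2/2}$, $P_\theta(|X_i|\le y)\lesssim e^{-z^2/2+z}$ and $\theta_i\le t(1+z)$. Hence
\[
\theta_i^2P_\theta(|X_i|\le y)\frac{v_i(t)}{p_i^2}\lesssim\frac tk,\qquad\theta_i^2\frac{v_i(y)}{p_i}\lesssim\frac tk\,e^{(y^2-t^2)/2}.
\]
For $i\in T_1$ we have $p_i\ge1/2$, and \eqref{count} gives
\begin{equation}\label{med}
\sum_{i\in T_1}\theta_i^2v_i\le Ie^{-t^2/18},\qquad\sum_{i\in T_1}\theta_i\sqrt{v_i}\lesssim\frac{I}{t^2\sqrt k}\le\sqrt k.
\end{equation}
By \eqref{tiny}, the coordinates in $T_0$ have total risk at least $\sum_{T_0}\theta_j^2+S/2-4I/t^2$. Also $\sum_i\theta_i^2\Phi(-y-\theta_i)\lesssim Ie^{-t^2/2}$. Summing \eqref{one} over $i\notin T_0$, we obtain
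\begin{equation}\label{low}
R(\delta,\theta)\ge J_y+\frac S2-\frac{CI}t-C\sqrt S\,e^{(y^2-t^2)/4}\frac{I}{t^{3/2}\sqrt k}.
\end{equation}
For $y=t$, the last term is at most $S/2+CI^2/(kt^3)\le S/2+CI/t$. This proves the lower bound in \eqref{or}.

For $y=\zeta$ we have $e^{(y^2-t^2)/4}=\sqrt t$. The lower bound in \eqref{pm} therefore follows from \eqref{low} once we show that $S\lesssim k$ for $\delta=\ph$. By Lemma \ref{L1},
\[
S\le b+\sum_{j\in T_0}\theta_jE_\theta\ph_j+\sum_{i\notin T_0}E_\theta D_i.
\]
The first sum is at most $S/4+2k$ by \eqref{tiny}. The set $T_2$ contributes at most $Ck$ by Lemma \ref{L2}(c). For $i\in T_1$, take $G_i$ with $y=t$. Since $\ph_i(\theta_i-\ph_i)\le\theta_i^2/4$, \eqref{HG} gives
\[
E_\theta D_i\le\theta_iE_\theta[|\ph_i|;\,G_i]+\theta_i^2P_\theta(G_i^c)\lesssim\theta_i\sqrt{Sv_i}+\theta_i^2e^{-t^2/18}.
\]
By \eqref{med}, $S\le S/4+Ck+C\sqrt{Sk}$. Hence $S\lesssim k$.
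\end{proof}

\paragraph{Proof of Theorem \ref{T2}}
\begin{proof}
We have $\zeta-t=t^{-1}\log t+O(t^{-3}\log^2t)$. For $t\le y\le\zeta$, the function $\mu^2\phi(y-\mu)$ and its derivative in $y$ are both $O(\min(\mu^2,t^2))$, uniformly in $\mu\ge0$. Therefore
\[
J_\zeta-J_t=\frac{\log t}t\sum_i\theta_i^2\phi(t-|\theta_i|)+O\Big(\frac{I\log^2t}{t^2}\Big),
\]
and \eqref{reg} follows from Theorem \ref{T1}.

Next, $\mu^2\phi(t-\mu)\le\phi(0)e^{2/t^2}\min(\mu^2,t^2)$. By \eqref{Ik}, the regret is at most $\phi(0)kt_k\log t_k+Ckt_k$. Both terms increase with $k$, so on $l_0[q]$ the regret is at most $\phi(0)qt_q\log t_q+Cqt_q$. The vector with $q$ entries equal to $t_q$ and the rest zero has $k(\theta)=q$, and by \eqref{reg} it attains this bound up to $O(qt_q)$. Substituting $t_q^2=2\Lambda+4$ gives \eqref{maxreg}.
\end{proof}

\paragraph{Proof of Theorem \ref{T3}}
\begin{proof}
By \eqref{Ik}, $k(\theta)-1\le\sum_i\min(\theta_i^2,1)$. Hence $t\to\infty$ uniformly on $\Theta_n$. As $I\ge\min(\|\theta\|^2,t^2)$, we also have $\sup_{\Theta_n}I\to\infty$. The inequality $\mu^2\Phi(\zeta-\mu)\le\min(\mu^2,\zeta^2)$ gives $J_\zeta\le(\zeta/t)^2I$. By \eqref{pm}, $\sup_{\Theta_n}R(\ph,\theta)\le(1+o(1))\sup_{\Theta_n}I$.

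Conversely, given $\theta\in\Theta_n$, put $\theta_i'=\min(|\theta_i|,t-\sqrt t)$. Then $\theta'\in\Theta_n$ and $k(\theta')\le k(\theta)$, so its threshold $t'$ is at least $t$. Moreover $I(\theta')\le I(\theta)$ and
\[
J_{t'}(\theta')\ge\Phi(\sqrt t)(1-t^{-1/2})^2I(\theta).
\]
By \eqref{orbit} and \eqref{or}, $R_n(\Theta_n)\ge R^*(\theta')\ge(1-o(1))I(\theta)$, uniformly in $\theta$.
\end{proof}

\paragraph{Proof of Theorem \ref{T4}}
\begin{proof}
Write $t=t_q$, $\zeta=\zeta_q$, and
\[
r=\min\{q,\ t\sqrt{\log t}\},\qquad\zeta_*^2=\zeta^2+2\log r.
\]
Then $2\log r=\log\min\{q^2,\Lambda\log\Lambda\}+O(1)$.

\medskip
\noindent\emph{Upper bounds.} By \eqref{hard}, hard thresholding at $\zeta$ has risk at most $q\rho(\zeta)+q+Cn\omega_\zeta$ on $l_0[q]$, and $n\omega_\zeta\lesssim q$. Hence $R_n(l_0[q])\le q\rho(\zeta)+Cq$.

For $\ph$, take $u_0^2=\zeta_*^2+C_3$, with $C_3$ so large that $u_0\ge u_*$ and $C_*n\omega_{u_0}\le q/r$. Apply Lemma \ref{L5} with $T$ the support of $\theta$ and $m=q$. If $r=q$, its last term vanishes. Otherwise that term is $O(tq\,g(1/r))=O(q)$. Thus
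\begin{equation}\label{up}
\sup_{\theta\in l_0[q]}R(\ph,\theta)\le q\rho(u_0)+Cq.
\end{equation}
If $t$ is bounded, every term in the theorem is now seen to be $O(q)$. We may therefore assume that $t$ is large.

\medskip
\noindent\emph{The function $\rho$.} The function $\mu\mapsto\mu^2\Phi(y-\mu)$ is strictly log-concave. Its maximizer $\mu_y=y-z_y$ solves $2\Phi(z_y)=\mu_y\phi(z_y)$. For large $y$, checking signs at $z=0$ and $z=y/2$ shows that $0<z_y<y/2$. It follows that
\begin{equation}\label{z}
\phi(z_y)\asymp1/y,\qquad z_y^2=2\log y+O(1),\qquad\Phi(-z_y)\asymp1/(y\sqrt{\log y}).
\end{equation}
Moreover $\rho'(y)=\mu_y^2\phi(z_y)=2\mu_y\Phi(z_y)=2y+O(\sqrt{\log y})$. Since $\zeta_*-t\lesssim t^{-1}\log t$,
\begin{equation}\label{rho}
\rho(\zeta_*)=\rho(\zeta)+2\log r+O(1),\qquad\rho(u_0)=\rho(\zeta_*)+O(1).
\end{equation}

\medskip
\noindent\emph{Lower bounds.} Let $y\in\{\zeta,\zeta_*\}$, and let $\theta$ have $q$ entries equal to $\mu_y$ and the rest zero. Apply Lemma \ref{L6} with $k=q$. The signals form $T_2$, and $p_i\ge1/3$. Put $\nu_y=qte^{-(y^2-t^2)/2}$, so that $\nu_\zeta=q$ and $\nu_{\zeta_*}=q/r$. By \eqref{z}, and because $(t-\mu_y)^2=z_y^2+O(1)$,
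\[
v_i(t)\lesssim t^{-3},\qquad v_i(y)\lesssim1/(t^2\nu_y).
\]
For any equivariant $\delta$ with finite risk at $\theta$, \eqref{one} gives
\begin{equation}\label{low2}
R(\delta,\theta)\ge S+q\rho(y)-Cq-Cq\sqrt{S/\nu_y}.
\end{equation}
For $y=\zeta$, the last term is at most $S+Cq$. Together with \eqref{orbit}, this proves \eqref{mm}.

Finally take $y=\zeta_*$ and $\delta=\ph$, and write $\nu=\nu_{\zeta_*}=\max\{1,q/(t\sqrt{\log t})\}$. For a signal coordinate $i$, Lemma \ref{L2}(c), \eqref{HG} and \eqref{z} give
\begin{align*}
E_\theta D_i&\lesssim P_\theta(G_i^c)+P_\theta(|X_i|<t/2)+t^{-2}+t^{-1}E_\theta[|\ph_i|;\,G_i]\\
&\lesssim\frac1{t\sqrt{\log t}}+\frac{\sqrt{S/\nu}}{t^2}.
\end{align*}
By Lemma \ref{L1}, $S\le b+qE_\theta D_i\lesssim\nu+\sqrt{S\nu}$, and so $S\lesssim\nu$. Now \eqref{low2} gives $R(\ph,\theta)\ge q\rho(\zeta_*)-Cq$. Combining this with \eqref{up}, \eqref{rho} and \eqref{mm} proves \eqref{price}.
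\end{proof}

\end{document}
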